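\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Almost everywhere convergence on Heisenberg-type groups]{The critical index for almost everywhere convergence of Bochner--Riesz means on Heisenberg-type groups for $p$ close to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Heisenberg-type group of topological dimension $d$, the Heisenberg groups included. We prove that there is $p_G>1$ such that, for $1\le p\le p_G$, the critical index for almost everywhere convergence of the Bochner--Riesz means of $L^p$ functions associated with the sub-Laplacian is exactly
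\[
\frac{2d-1}{2p}-\frac d2 .
\]
This is the index that Tao conjectured for $\R^d$, with the topological dimension in place of the Euclidean one. As a consequence, for every $1<p<2$ the maximal Bochner--Riesz operator is bounded on $L^p(G)$ for some orders below the interpolation index $(d-1)(1/p-1/2)$. The proof combines a multiscale estimate for exponential sums with a curvature property of sub-Riemannian geodesics that persists beyond conjugate points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

\subsection{Maximal Bochner--Riesz means on Euclidean spaces}
For $\alpha\ge0$ and $R>0$, let $S_R^\alpha$ be the operator on $\R^d$, $d\ge2$, with Fourier multiplier $(1-|\xi|^2/R^2)_+^\alpha$, and let $S_*^\alpha f=\sup_{R>0}|S_R^\alpha f|$. A classical problem asks for which $\alpha$ the means $S_R^\alpha f$ converge almost everywhere for all $f\in L^p$. For $p\ge2$ the critical index was found by Carbery, Rubio de Francia and Vega \cite{CRV}.

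For $p<2$, Stein's interpolation argument \cite{St58} gives convergence when $\alpha>(d-1)(\frac1p-\frac12)$. Tao \cite{Tao98} showed that $\alpha$ must be at least
\begin{equation}\label{index}
\alpha_d^*(p):=\frac{2d-1}{2p}-\frac d2=(d-1)\Big(\frac1p-\frac12\Big)-\frac1{2p'},
\end{equation}
and proposed that this is the only obstruction.

\begin{conjecture}[\cite{Tao98}]
If $1<p<2$ and $\alpha>\max\{\alpha_d^*(p),0\}$, then $S_*^\alpha$ is bounded on $L^p(\R^d)$.
\end{conjecture}

Partial results in dimensions two and three are due to Tao \cite{Tao02}, Li and Wu \cite{LW20}, and Gan and Wu \cite{GW}. Li and Wu \cite{LW24} reached the conjectured index in the plane for $5/3\le p\le2$.

\subsection{Maximal Bochner--Riesz means on Heisenberg-type groups}
Let $G=\R^{d_1}\times\R^{d_2}$, $d_2\ge1$, carry the product
\[
(x,u)(x',u')=(x+x',\,u+u'+\tfrac12[x,x']),\qquad \langle\lambda,[x,x']\rangle=\langle J_\lambda x,x'\rangle,
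\]
where $\lambda\mapsto J_\lambda$ is a linear family of skew-symmetric matrices. The group is a M\'etivier group if $J_\lambda$ is invertible for $\lambda\ne0$. It is of \emph{Heisenberg type} if $J_\lambda^2=-|\lambda|^2I$, and we assume this throughout. The Heisenberg groups are the case $d_2=1$. The topological and homogeneous dimensions are $d=d_1+d_2$ and $Q=d_1+2d_2$. Let $X_1,\dots,X_{d_1}$ be the left-invariant fields that agree with $\partial_{x_j}$ at the origin, and put
\[
\cL=-\sum_jX_j^2,\qquad S_R^\alpha(\cL)=(1-\cL/R^2)_+^\alpha,\qquad S_*^\alpha(\cL)f=\sup_{R>0}|S_R^\alpha(\cL)f|.
\]

Almost everywhere convergence for $p\ge2$ was studied by Gorges and M\"uller \cite{GM}, Horwich and Martini \cite{HM}, and Singh \cite{Si}. For $p<2$, Mauceri and Meda \cite{MaMe} proved that $S_*^\alpha(\cL)$ is bounded when $\alpha>Q(\frac1p-\frac12)$. Using Stein's square function, Singh recently replaced $Q$ by $d$.

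\begin{theorem}[\cite{Si}]\label{singh}
On a M\'etivier group, $S_*^\alpha(\cL)$ is bounded on $L^p$ if $1<p<2$ and $\alpha>d(\frac1p-\frac12)$.
\end{theorem}

The wave estimates of M\"uller and Seeger \cite{MS} and of Martini and M\"uller \cite{MM} can be used to lower this to $(d-1)(\frac1p-\frac12)$, the analogue of Stein's theorem. We know of no better result, and of no $p\in(1,2)$ for which the critical index has been determined on a non-abelian stratified group. Our two main theorems determine it on an interval of exponents.

\begin{theorem}\label{main}
Let $G$ be a Heisenberg-type group. There is $p_G>1$ with the following property. Let $1\le p\le p_G$ and $\alpha>\alpha_d^*(p)$. Then $S_*^\alpha(\cL)$ is bounded on $L^p(G)$ if $p>1$, and is of weak type $(1,1)$ if $p=1$. For every $f\in L^p(G)$,
\[
\lim_{R\to\infty}S_R^\alpha(\cL)f=f\quad\text{almost everywhere}.
\]
\end{theorem}

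\begin{theorem}\label{sharp}
Let $G$ be a Heisenberg-type group, $1\le p\le2$ and $0\le\alpha<\alpha_d^*(p)$. Then there is $f\in L^p(G)$ such that $\limsup_{R\to\infty}|S_R^\alpha(\cL)f|=\infty$ on a set of positive measure.
\end{theorem}

Interpolation gives an improvement for all the remaining exponents.

\begin{corollary}\label{cor}
There is $\kappa_G<d-1$ such that, for $p_G\le p<2$ and $\alpha>\kappa_G(\frac1p-\frac12)$, the operator $S_*^\alpha(\cL)$ is bounded on $L^p(G)$, and the means converge almost everywhere for all $f\in L^p(G)$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item On the Heisenberg groups, M\"uller, Niedorf, Seeger and Stovall \cite{MNSS} proved that the critical index for convergence in norm is $d(\frac1p-\frac12)-\frac12$ when $p\le\frac{2(d+1)}{d+4}$. For $p$ close to $1$, the index for almost everywhere convergence therefore exceeds it by exactly $1/(2p')$.

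\item The exponent $p_G$ given by our proof is close to $1$, and we have not computed it. We do not determine the critical index for $p_G<p<2$, nor what happens at $\alpha=\alpha_d^*(p)$. General M\'etivier groups are not covered. The main missing ingredient there is Lemma \ref{curv}.

\item At frequency $N$, the example behind Theorem \ref{sharp} lives on $N^{1/2}$ cubes of side $1/N$. At a typical point one can choose $R$ so that all their contributions add up without cancellation. The heart of the paper is Lemma \ref{core}, which shows, with a power gain, that no substantially larger family of cubes behaves in this way.

\item The example is Tao's \cite{Tao98}, adapted to the group. Mehler's formula is used in a similar way in \cite{MS}, and Lemma \ref{beam} is a Schr\"odinger counterpart of the complex-phase method of \cite{MM}. Lemma \ref{core} draws on the $L^4$ argument of Fefferman \cite{Fe} and C\'ordoba \cite{Co}, and on Kaufman's averaging over projections \cite{Ka}. Choosing intermediate scales according to the branching of the set is an idea of Keleti and Shmerkin \cite{KS}.
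\end{enumerate}
\end{remark}

\noindent\textbf{Notational conventions:}
\begin{itemize}
\item Points of $G$ are written $z=(x,u)$. The Euclidean norm is $|z|$, and $\|z\|=(|x|^4+|u|^2)^{1/4}$. Balls and cubes are Euclidean, except in Subsection \ref{global}.
\item The two layers of a vector $h\in\R^d$ are $h'\in\R^{d_1}$ and $h''\in\R^{d_2}$.
\item Convolution is $f*K(z)=\int f(y)K(y^{-1}z)\,dy$.
\item $N$ is a large power of $2$, and $\delta=1/N$.
\item $A$ is a large parameter. We write $X\lessapprox Y$ if $X\le A^CY$, where $C$ depends only on $G$. The symbols $\lesssim$ and $\sim$ have their usual meaning.
\end{itemize}

\noindent\textbf{Structure of the article:}
Section \ref{prelim} contains the kernel estimates and the curvature property. In Section \ref{local} we estimate the maximal operator when $R$ ranges over one dyadic interval. The main results are deduced in Section \ref{proofs}.

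\section{Preliminaries and useful estimates on Heisenberg-type groups}\label{prelim}

\subsection{Preliminaries on Heisenberg-type groups}
We have $d_1=2n$ and $d_2<d_1$. The Fourier transform in $u$ turns $\cL$ into $\cL_\lambda=-(\nabla_x+\frac i2J_\lambda x)^2$, and $\cL_\lambda\ge n|\lambda|$. We write $D_u=-i\nabla_u$.

We use two standard facts about the kernel $\mathcal K_{F(\cL)}$ of $F(\cL)$. The map $F\mapsto\mathcal K_{F(\cL)}$ is continuous from $\mathcal S(\R)$ to $\mathcal S(G)$ \cite{Hu}. If $\supp F\subset[0,4]$, then for every integer $\beta\ge0$ (see \cite{DOS}, \cite[Section 2]{Si}),
\begin{equation}\label{decay}
(1+\|z\|)^\beta|\mathcal K_{F(\cL)}(z)|\lesssim_\beta\|F\|_{C^{\beta+1}}.
\end{equation}

Fix $\chi\in C_c^\infty((1/8,4))$ equal to $1$ on $[1/4,2]$. Let $\psi$ range over a bounded set of smooth functions supported in $[1/2,2]$, and put
\begin{equation}\label{FN}
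F_N(\sigma)=\chi(\sigma)\int\psi(\tau)e^{iN\tau(\sigma-1)}\,d\tau .
\end{equation}
For $1\le s\le2$, let $K_s$ be the kernel of $F_N(\cL/(Ns)^2)$.

Fix a radial $\Theta\in C_c^\infty(\R^{d_2})$ equal to $1$ for $|\lambda|\le16$. For a smooth radial function $\gamma$ on $\R^{d_2}$, let $K_s^\gamma$ be the kernel of
\[
s\int\psi(st)\,e^{-iNst}\,\gamma\Big(\frac{tD_u}{Ns}\Big)\,\Theta\Big(\frac{D_u}{N^2}\Big)\,e^{it\cL/(Ns)}\,dt .
\]
Here $1/4\le t\le2$, and the argument $\mu=t\lambda/(Ns)$ of $\gamma$ satisfies $|\mu|\lesssim N$.

Call a family of kernels \emph{negligible} if its supremum over $s$ has $L^1$ and $L^\infty$ norms $O(N^{-\beta})$ for every $\beta$. Multiplication by $\Theta(D_u/N^2)$ does not change $F_N(\cL/(Ns)^2)$, and removing $\chi$ from \eqref{FN} changes $F_N$ by $O(N^{-\beta})$ in $\mathcal S(\R)$. Hence $K_s-K_s^1$ is negligible, where $K_s^1$ corresponds to $\gamma\equiv1$. By \eqref{decay}, the part of $K_s$ in $|z|>N^\epsilon$ is negligible for each $\epsilon>0$.

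\subsection{Kernel estimates on Heisenberg-type groups}
The first estimate is valid across all caustics.

\begin{lemma}\label{beam}
Let $1\le k\lesssim N$. Suppose that $\gamma$ is supported where $|\mu|\sim k$, and that $|\nabla^j\gamma|\lesssim_j(N/k)^{j/2}$ for all $j$. Then
\[
\Big\|\sup_s|K_s^\gamma|\Big\|_1\lesssim N^{(d-1)/2}k^{-d/2}|\supp\gamma|,\qquad \|K_s^\gamma\|_\infty\lesssim N^d|\supp\gamma|.
\]
\end{lemma}

\begin{proof}
For $\eta\in\R^{d_1}$ put $\tilde\eta=e^{-2J_\mu}\eta$ and $y=x-J_\mu^{-1}(\tilde\eta-\eta)$. If $T>0$, $\mu=T\lambda$ and $\eta=T\xi$, then
\begin{equation}\label{coherent}
e^{iT\cL_\lambda}\big[e^{i\langle\xi,\cdot\rangle-|\lambda||\cdot|^2/4}\big](x)
=e^{in|\mu|}\exp\frac1T\Big(-\frac{|\mu|}4|y|^2+\frac i2\langle x,\eta\rangle+\frac i2\langle y,\tilde\eta\rangle\Big).
\end{equation}
To check this, identify $\R^{d_1}$ with $\mathbb C^n$ through $J_\lambda/|\lambda|$ and put $w=e^{2iT|\lambda|}$. The right side equals
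\[
e^{inT|\lambda|}\exp\Big(-\frac{1-w}{2|\lambda|}|\xi|^2+\frac i2(w\,x\cdot\bar\xi+\bar x\cdot\xi)-\frac{|\lambda|}4|x|^2\Big).
\]
Both $-i\partial_T$ and $\cL_\lambda$ multiply it by $n|\lambda|+w|\xi|^2+i|\lambda|w\,x\cdot\bar\xi$, and the initial values agree.

The integral in $\xi$ of the initial data in \eqref{coherent} is a multiple of the Dirac mass. Taking $T=t/(Ns)$, we obtain
\[
K_s^\gamma(z)=N^d\iiint a(s,t,\mu)\,e^{-Ns|\mu||y|^2/(4t)}\,e^{iNs(\phi/t-t)}\,dt\,d\mu\,d\eta,
\]
where
\[
\phi=\langle\mu,u\rangle+\tfrac12\langle x,\eta\rangle+\tfrac12\langle y,\tilde\eta\rangle .
\]
The amplitude $a$ is $\gamma(\mu)$ times a function with bounded derivatives. The integral is understood as a limit of truncations in $\eta$, and the bounds below are uniform in the truncation.

Fix $\eta$ and set
\[
h=\frac{(k/N)^{1/2}}{1+|\eta|},\qquad Y=(Nk)^{1/2}|y|,\qquad D=1+Y+N^{1/2}|\phi+t^2|+Nh|\nabla_\mu\phi|.
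\]
We have $|\nabla_\mu^jy|\lesssim|\eta|/k$ for $j\ge1$, and $|\nabla_\mu^j\phi|\lesssim|y||\eta|+|\eta|^2/k$ for $j\ge2$. Pass to the variables $N^{1/2}t$ and $\mu/h$, and let $\Psi=Ns(\phi/t-t)$. Then $1+Y+|\nabla\Psi|\sim D$, and all higher derivatives of $\Psi$ are $O(D)$. The product of $a$ and the Gaussian is, with all its derivatives, $O((1+Y)^{-\beta})$ for every $\beta$. Repeated integration by parts with $(1-i\nabla\Psi\cdot\nabla)/(1+|\nabla\Psi|^2)$ gives
\begin{equation}\label{Dbound}
\sup_s|K_s^\gamma(z)|\lesssim_\beta N^d\int\int_{\supp\gamma}\int_{1/4}^2D^{-\beta}\,dt\,d\mu\,d\eta .
\end{equation}

A direct computation shows that
\[
\phi-\langle\mu,\nabla_\mu\phi\rangle=-|\eta|^2+\tfrac12\langle y,\eta+\tilde\eta+2J_\mu\tilde\eta\rangle .
\]
Thus $|\eta|^2\lesssim(1+|\eta|)D$, and so $|\eta|\lesssim D$. The $L^\infty$ bound follows from \eqref{Dbound}. For the $L^1$ bound, integrate first in $t$, then in $u$, then in $x$. Since $\nabla_\mu\phi-u$ does not depend on $u$, these integrations give the factors $N^{-1/2}$, $(Nh)^{-d_2}$ and $(Nk)^{-d_1/2}$. The remaining powers of $D$ make the integral in $\eta$ converge.
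\end{proof}

Away from the caustics we need an asymptotic formula. Write $b=|\mu|$ and
\[
q(z,\mu)=|x|^2b\cot b+4\langle\mu,u\rangle,\qquad \kappa(b)=-(b\cot b)'=\frac{b-\sin b\cos b}{\sin^2b}.
\]
Then $\kappa'(b)=2(\sin b-b\cos b)/\sin^3b$. Let $\mathcal Z$ be the set of positive zeros of $\sin b\,(\sin b-b\cos b)$. We call $\mu$ \emph{$A$-regular} if $b\le A$ and $\operatorname{dist}(b,\mathcal Z)\ge1/A$. We call $\gamma$ \emph{$A$-admissible} if it is supported in the $A$-regular set and $|\nabla^j\gamma|\lesssim_jA^j$.

The equation $\nabla_\mu q=0$ reads
\begin{equation}\label{crit}
4u=|x|^2\kappa(b)\,\mu/b .
\end{equation}
The Hessian $\nabla_\mu^2q$ has the eigenvalues $-|x|^2\kappa'(b)$ and $-|x|^2\kappa(b)/b$. Moreover,
\begin{equation}\label{euler}
q-\langle\mu,\nabla_\mu q\rangle=(b|x|/\sin b)^2 .
\end{equation}
At a solution of \eqref{crit} we put $\varrho=q^{1/2}=b|x|/|\sin b|$. This is the length of one of the geodesics from $0$ to $z$. For $x\ne0$ there are $O(A)$ solutions with $b\le A$, because $\kappa$ is monotone between consecutive points of $\mathcal Z$.

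By the implicit function theorem, an $A$-regular solution with $\varrho\sim1$ extends to a smooth $2A$-regular solution $\mu(z)$ on a ball of radius $A^{-C}$. We call the resulting function $\varrho(z)$ a \emph{branch}. On this ball $1\lessapprox|x|$ and $|z|\lesssim1$, and the derivatives of $\mu$ and $\varrho$ of order at most $10$ are $\lessapprox1$.

\begin{lemma}\label{stat}
Let $A\le N$, and let $\gamma$ be $A$-admissible. For $|z|\le A$,
\[
K_s^\gamma(z)=N^{(d-1)/2}\big(H_s^\gamma(z)+O(A^C/N)\big),\qquad H_s^\gamma(z)=\sum\psi(s\varrho/2)\,\gamma(\mu)\,a(z,\mu,s)\,e^{-iNs\varrho}.
\]
The sum runs over the solutions of \eqref{crit}. Along each branch, $a$ is smooth and nonzero, and $|a|+|\nabla_za|\lessapprox1$. In particular $|H_s^\gamma|\lessapprox1$, and $H_s^\gamma$ is supported in a fixed ball.
\end{lemma}

\begin{proof}
By Mehler's formula, the kernel of $e^{iT\cL_\lambda}$ is $(-4\pi iT)^{-n}(b/\sin b)^ne^{-i|x|^2b\cot b/(4T)}$, where $b=T|\lambda|$. Hence
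\[
K_s^\gamma(z)=cs\iint\Big(\frac{Ns}t\Big)^{n+d_2}\psi(st)\gamma(\mu)\Big(\frac b{\sin b}\Big)^ne^{-iNs(t+q/(4t))}\,dt\,d\mu .
\]
The critical points are given by \eqref{crit} and $t=\varrho/2$, and the critical value of $t+q/(4t)$ is $\varrho$.

If $|x|\le cA^{-2}$, then \eqref{euler} shows that the gradient of the phase is $\gtrsim1/A$. Otherwise, wherever the gradient is smaller than a suitable power $A^{-C}$, the inverse of the Hessian in $(t,\mu)$ is $\lessapprox1$. Split the amplitude into pieces supported in balls of radius $A^{-C}$. On each ball, either integrate by parts, or rescale and apply stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Ho}. Only finitely many derivatives are involved, so all losses are powers of $A$. The power of $N$ in the main term is $n+d_2-(d_2+1)/2=(d-1)/2$.
\end{proof}

\subsection{A curvature property of the branches}
Let $\varrho$ be a branch on a ball $U$, and write $\hat x=x/|x|$. Since $\nabla(\varrho^2)=(2xb\cot b,\,4\mu)$, we find
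\begin{align*}
v(z)&:=(X_1\varrho,\dots,X_{d_1}\varrho)=\pm e^{J_\mu}\hat x,\\
\zeta(z)&:=\nabla_y\varrho(y^{-1}z)\big|_{y=0}=\big(\mp e^{-J_\mu}\hat x,\,-2\mu/\varrho\big),
\end{align*}
where $\pm$ is the sign of $\sin b$. Thus $\zeta$ lies on the cylinder $\mathbb S^{d_1-1}\times\R^{d_2}$. From $\zeta$ and $t=\varrho$ one recovers $\mu$, $\hat x$, $|x|$ and then $u$ by explicit formulas. So $(\zeta,t)$ are coordinates on $U$, and the change of coordinates and its inverse have derivatives $\lessapprox1$.

By left invariance,
\[
\sum_jv_j(z)X_j\big[\varrho(y^{-1}z)\big]=\langle v(z),v(y^{-1}z)\rangle=1-\tfrac12|v(y^{-1}z)-v(z)|^2 .
\]
At $y=0$ the right side equals $1$ and has vanishing gradient in $y$. Hence $\sum_jv_jX_j$ is the coordinate field $\partial_t$. Put
\[
\phi(z,y)=\varrho(y^{-1}z)-\varrho(z),\qquad V_w(z)=\nabla_y^2\partial_t\phi(z,0)\,w\in\R^d\qquad(w\in\R^d).
\]
Let $R_h$ be the right-invariant field with $R_hx=h'$ and $R_hu=h''+\frac12[h',x]$. The identity above gives
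\begin{equation}\label{V}
\langle V_w,h\rangle=-\langle R_hv,R_wv\rangle .
\end{equation}

\begin{lemma}\label{curv}
Let $|w|\sim1$ and $B\ge A$. Outside a subset of $U$ of measure at most $1/B$,
\[
|\langle V_w,h\rangle|+|\nabla_z\langle V_w,h\rangle|\ge B^{-C}\qquad\text{for all unit vectors }h\in\R^d .
\]
\end{lemma}

\begin{proof}
Write $\mu=b\omega$ with $|\omega|=1$, and use $(x,b,\omega)$ as parameters. Let $h'_\perp$ be the component of $h'$ orthogonal to $x$. For $g\in\R^{d_2}$, let $g_\parallel$ and $g_\perp$ be the components parallel and orthogonal to $\omega$. Differentiating \eqref{crit} and $e^{J_\mu}=\cos b+J_\omega\sin b$, we get
\begin{equation}\label{Rv}
\pm R_hv=\frac{e^{J_\mu}h'_\perp}{|x|}+\frac{J_{g_\parallel}e^{J_\mu}\hat x}{\kappa'(b)}+\frac{\sin b}{\kappa(b)}J_{g_\perp}\hat x,
\qquad
g=\frac{4h''+2[h',x]-2\kappa(b)\langle x,h'\rangle\omega}{|x|^2}.
\end{equation}
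By \eqref{V}, $V_w$ is therefore given on all branches by one formula in $(x,b,\omega)$. Let $\mathcal G_w$ be the determinant of $\sum\mathbf v\mathbf v^{T}$, where $\mathbf v$ runs over $V_w$ and its first derivatives in $x$ and, tangentially, in $\omega$.

\smallskip
\noindent\emph{The determinant does not vanish identically.}
Let $b=\pi-\varepsilon$ and $\varepsilon\to0$. Then $e^{J_\mu}\to-I$, $\varepsilon^2\kappa\to\pi$ and $\varepsilon^3\kappa'\to2\pi$. Replace $h''$ by $-\pi\varepsilon^{-3}h''/4$. By \eqref{Rv}, $\mp R_hv$ converges, locally in $C^1$ with respect to $(x,\omega)$, to
\[
\frac{h'_\perp}{|x|}+\frac{J_{Sh''}\hat x}{|x|^2},\qquad S=I-\tfrac32\,\omega\otimes\omega .
\]
It suffices to find a point $(x,\omega)$ at which the limit $f_h$ of the normalized function $\langle R_hv,R_wv\rangle$ has vanishing value and gradient only if $h=0$.

Suppose first that $w'\ne0$. Then
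\[
f_h=|x|^{-2}\langle h'_\perp,w'_\perp\rangle+|x|^{-3}\langle Sh'',[\hat x,w']\rangle .
\]
Choose a unit vector $x$ with $\langle x,w'\rangle\ne0$ and $[x,w']\ne0$, and choose $\omega$ parallel to $[x,w']$. Assume that $f_h$ and its gradient vanish there. The value and the radial derivative in $x$ show that both terms vanish separately. In particular $h''\perp\omega$. The derivative in $\omega$ in the direction $h''$ is $-\frac32|h''|^2\langle\omega,[x,w']\rangle$, so $h''=0$. The tangential derivatives in $x$ now give
\[
\langle x,w'\rangle h'_\perp+\langle x,h'\rangle w'_\perp=0 .
\]
Taking the inner product with $w'_\perp\ne0$ gives $\langle x,h'\rangle=0$, and then $h'_\perp=0$.

If $w'=0$, we rescale $w''$ in the same way as $h''$. The limit is
\[
f_h=|x|^{-3}\langle h',J_{Sw''}\hat x\rangle+|x|^{-4}\langle S^2h'',w''\rangle,\qquad S^2=I-\tfrac34\,\omega\otimes\omega .
\]
Choose $\omega$ parallel to $w''$. Again both terms vanish separately. The first is linear in $\hat x$, so its value and tangential gradient give $h'=0$. The second gives $h''=0$ as before.

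When $d_2=1$, both values $\omega=\pm1$ are allowed in these choices. So $\mathcal G_w\not\equiv0$ on each component of the parameter space.

\smallskip
\noindent\emph{The quantitative bound.}
By \eqref{Rv}, for a fixed integer $j$ the function
\[
P_w=\big(|x|\,(b-\sin b\cos b)(\sin b-b\cos b)\big)^j\,\mathcal G_w
\]
is a polynomial of bounded degree in $|x|,\hat x,\omega,b,\cos b,\sin b$. Such polynomials form a finite-dimensional space of real-analytic functions. Fix a norm on it, working on one component at a time. By compactness in $w$, we have $\|P_w\|\gtrsim1$.

At every point, a nonzero element $P$ of the space has a nonvanishing derivative of some order. By compactness and van der Corput's sublevel estimate, there is $c>0$ such that
\[
\big|\{|x|\lesssim1,\ 0\le b\le2\pi:\ |P|\le\varepsilon\|P\|\}\big|\lesssim\varepsilon^c .
\]
The translation $b\mapsto b+2\pi l$ acts on the space with norm $O((1+|l|)^C)$. Therefore the set where $|x|\lesssim1$, $b\le2A$ and $|P_w|\le\varepsilon$ has measure $\lessapprox\varepsilon^c$. Off this set $\mathcal G_w\gtrapprox\varepsilon$.

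On $U$, all eigenvalues of $\sum\mathbf v\mathbf v^T$ are $\lessapprox1$, so off the exceptional set the smallest one is $\gtrapprox\varepsilon$. The map $(x,b,\omega)\mapsto z$ has derivatives $\lessapprox1$. Taking $\varepsilon=B^{-C}$ completes the proof.
\end{proof}

\section{Local maximal estimate on Heisenberg-type groups}\label{local}

\subsection{The local maximal operator}
The following proposition is the main step towards Theorem \ref{main}.

\begin{proposition}\label{locprop}
There is $p_1>1$, with $\alpha_d^*(p_1)>0$, such that for $1\le p\le p_1$ and $\epsilon>0$,
\[
\Big\|\sup_{1\le s\le2}|f*K_s|\Big\|_p\lesssim_{p,\epsilon}N^{\alpha_d^*(p)+\epsilon}\|f\|_p .
\]
\end{proposition}

We deduce it from the next lemma, in which $MN^{1/2}$ is the measure of $E$ in units of $\delta$-cubes.

\begin{lemma}\label{core}
There is $C_0$, depending only on $G$, with the following property. Let $0<\epsilon<1/4$, $N\ge N(\epsilon)$ and $A\ge N^\epsilon$, and let $\gamma$ be $A$-admissible. Let $E$ be a measurable subset of the unit ball, let $|f|\le\mathbf 1_E$, and put $M=N^{d-1/2}|E|$. If $M\ge A^{C_0}$, then
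\[
\Big\|\sup_{1\le s\le2}|f*H_s^\gamma|\Big\|_1\le|E|/A .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{locprop}, assuming Lemma \ref{core}]
Up to negligible terms, we may replace $K_s$ by $K_s^1$ and cut all kernels off to $|z|\le N^\epsilon$. At the cost of a factor $N^{C\epsilon}$, we may then assume that $f$ is supported in the unit ball. We first treat $|f|\le\mathbf 1_E$, and define $M$ as in the lemma. Note that $M\lesssim N^d$.

For dyadic $A$, let $\gamma_A$ be $A$-admissible and equal to $1$ on the $A/2$-regular set. With $A_0\sim N^\epsilon$, $A_0\ge N^\epsilon$, and $A_1\sim N^{1/4}$, write
\[
1=\gamma_{A_0}+\sum_{A_0<A\le A_1}(\gamma_A-\gamma_{A/2})+(1-\gamma_{A_1}).
\]
Label the pieces by $A=A_0,2A_0,\dots,2A_1$. Let $T_A$ be the maximal function of $f$ formed with the corresponding kernel, divided by $N^{(d-1)/2}|E|$. We claim that for some $c>0$,
\begin{equation}\label{three}
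\|T_A\|_\infty\lesssim A^C,\qquad \|T_A\|_1\lesssim N^{C\epsilon}A^{-1/2},\qquad \|T_A\|_1\lesssim A^C\max\{1,M\}^{-c}.
\end{equation}

The first bound follows from Lemma \ref{stat}, and for the last piece from Lemma \ref{beam}.

For the first piece, the second bound also follows from Lemma \ref{stat}. Every other piece vanishes on the $A/4$-regular set. Splitting it dyadically in $|\mu|$ and using Lemma \ref{beam}, we bound $\|T_A\|_1$ by a constant times the integral of $|\mu|^{-d/2}$ over the complement of that set. This integral is $O(A^{-1/2})$, because $d_2<d_1$.

The third bound follows from the second if $M\le A^{C_0}$ or $A=2A_1$. Otherwise, apply Lemma \ref{core} with $M^{1/C_0}$ in place of $A$. The error term in Lemma \ref{stat} contributes $A^C/N\lesssim A^CM^{-1/d}$. This proves \eqref{three}.

A weighted geometric mean of the two $L^1$ bounds gives, with a smaller $c$,
\[
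\|T_A\|_p^p\le\|T_A\|_1\|T_A\|_\infty^{p-1}\lesssim N^{C\epsilon}A^{-1/4+C(p-1)}\max\{1,M\}^{-c}.
\]
If $p-1\le\min\{c,1/(4C)\}$, the right side is at most $N^{C\epsilon}M^{-(p-1)}$. Summing the $O(\log N)$ pieces, we get
\[
\Big\|\sup_s|f*K_s|\Big\|_p\lesssim N^{C\epsilon}N^{(d-1)/2}|E|M^{-1/p'}=N^{\alpha_d^*(p)+C\epsilon}|E|^{1/p}.
\]
The constants $c$ and $C$ do not depend on $\epsilon$. For $p=1$, the kernel bounds used above give the estimate for all $f$. Since $\alpha_d^*$ is affine in $1/p$, Marcinkiewicz interpolation gives it for all $f$ in a slightly smaller range of $p$.
\end{proof}

\subsection{Proof of Lemma \ref{core}}
Suppose that the conclusion fails. We use an exponent $\Lambda$, which is large in terms of $G$. The exponents implicit in $\lessapprox$ do not depend on $\Lambda$, and we write $C_\Lambda$ for exponents that do. The constant $C_0$ is chosen after $\Lambda$. Note that $A^{C_0}\le M\lesssim N^d$.

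\medskip
\noindent\textbf{Step 1: Reduction to one branch and a uniform set.}
Cut $E$ by cubes of side $A^{-\Lambda}$. The cubes that carry measure less than $A^{-C_\Lambda}|E|$ contribute at most $|E|/(2A)$ in total. Hence the conclusion fails, with $2A$ in place of $A$, for the part of $E$ in one of the other cubes. We replace $E$ by this part. After a left translation, $|y|\lesssim A^{-\Lambda}$ on $E$. The measure $d\nu=\delta^{1-d}\mathbf 1_E\,dy$ satisfies
\begin{equation}\label{mass}
\nu(E)\ge A^{-C_\Lambda}M\delta^{1/2},\qquad \nu(c)\le\delta\quad\text{for every cube $c$ of side }\delta .
\end{equation}

Cover the support of $H_s^\gamma$ by balls $U$ of radius $A^{-C}$. Near each of them, $H_s^\gamma$ is a sum over $O(A)$ branches defined on $4U$. Evaluating the amplitudes at $z$ instead of $y^{-1}z$ changes them by $O(A^{C-\Lambda})$. So there are a ball $U$, a branch $\varrho$ and a measurable function $s:U\to[1,2]$ such that the integrals
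\[
W_c(z)=\int_ce^{-iNs(z)\varrho(y^{-1}z)}f(y)\,d\nu(y)
\]
satisfy $\int_U|W_E|\gtrapprox\nu(E)$.

Fix a power of two $\Delta\in[N^{\epsilon/2},N^\epsilon]$. We call the numbers $\delta\Delta^j\le1$, $j\ge0$, \emph{scales}. There are $O(1/\epsilon)$ of them, and $\Delta\le A$. Discard the dyadic $\delta$-cubes of mass less than $\delta^{2d}$, whose total mass is $O(\delta^d)$. Sort the remaining ones by the dyadic size of their mass. Within each class, sort the cubes of the next scale by the dyadic size of the mass of that class in them, and continue up to the largest scale.

This partitions $E$ into $(\log N)^{O(1/\epsilon)}\le A$ classes. We replace $E$ by a class with $\int_U|W_{\rm class}|\gtrapprox\nu(E)$, and restrict $\nu$ to it. Then \eqref{mass} and $\int_U|W_E|\gtrapprox\nu(E)$ still hold. In addition, for each scale $r$ there is a number $m(r)$ such that every dyadic $r$-cube has mass either $0$ or in $(m(r)/2,m(r)]$. In particular $m(r)\lesssim(r/r')^dm(r')$ for $r'\le r$.

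\medskip
\noindent\textbf{Step 2: Two separated cubes and three scales.}
By the Cauchy--Schwarz inequality, $\int_U|W_E|^2\ge A^{-C_1}\nu(E)^2$ for some $C_1$. Let $r_*$ be the largest scale with $m(r_*)\le A^{-C_1-1}\nu(E)$. It exists by \eqref{mass}, and $m(r_*)\gtrapprox\nu(E)$.

Expand $|W_E|^2$ over pairs of $r_*$-cubes. The equal or adjacent pairs contribute $O(m(r_*)\nu(E))$, which is less than half of the total. Hence there are non-adjacent $r_*$-cubes $c_*$ and $\tilde c_*$ with
\begin{equation}\label{pair}
\int_U|W_{c_*}||W_{\tilde c_*}|\gtrapprox m(r_*)^2 .
\end{equation}
Let $\ell$ be the distance between their centres, so that $r_*\le\ell\lesssim A^{-\Lambda}$.

Let $r_0$ be the largest scale not exceeding $A^{-\Lambda}r_*$. It exists if $C_0$ is large, since $m(r_*)\ge\delta^{1/2}$ forces $r_*/\delta\gtrsim N^{1/(2d)}$. We have $m(r_0)\ge A^{-C_\Lambda}M\delta^{1/2}$. Put
\[
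\theta(r)=(r\delta/\ell)^{1/2},\qquad \Gamma=\max_{r\le r_0}\frac{m(r)}{\theta(r)},
\]
and let $r_1$ be a scale at which the maximum is attained. Since $\theta(r_0)\le A^{-\Lambda/2}\delta^{1/2}$, we have $\Gamma\ge A^{-C_\Lambda}M$. We shall prove that
\begin{equation}\label{goal}
\Gamma\lessapprox1 .
\end{equation}
This contradicts $M\ge A^{C_0}$ when $C_0$ is large.

Let $\theta^+(r)$ be the least scale that is at least $\theta(r)$. If $r\ge\delta/\ell$, then $\delta/\ell\le\theta(r)\le\theta^+(r)\le r$. We choose scales $r_3\le r_2\le r_1$ as follows.
\begin{itemize}
\item[(I)] If $r_1<\delta/\ell$, put $r_3=r_2=r_1$.
\end{itemize}
Otherwise, let $r_2$ maximize $m(r)/r$ over the scales in $[\theta^+(r_1),r_1]$.
\begin{itemize}
\item[(II)] If $r_2$ also maximizes $m(r)/r$ over $[\theta^+(r_2),r_2]$, put $r_3=\theta^+(r_2)$.
\item[(III)] If it does not, let $r_3$ be a maximizer over $[\theta^+(r_2),r_2]$. By the choice of $r_2$, we have $r_3<\theta^+(r_1)$.
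\end{itemize}
In every case,
\begin{equation}\label{small}
r_3\le\Delta\,\theta(r_1)\le A^{1-\Lambda/2}\delta^{1/2}.
\end{equation}

A cube of scale $r$ contains at most $2m(r)/m(r')$ cubes of scale $r'\le r$ with positive mass. By the triangle inequality, an estimate of the form \eqref{pair} over any set of $z$ therefore passes to some pair of $r'$-subcubes. Their integrals are bounded by $m(r')$, so both are $\gtrapprox m(r')$ on a subset of measure $\gtrapprox1$.

Applying this three times, we find cubes $c_3\subset c_2\subset c_1\subset c_*$ and $\tilde c_3\subset\tilde c_2\subset\tilde c_1\subset\tilde c_*$, where $c_j$ and $\tilde c_j$ have side $r_j$. We also find $Z\subset U$ with $|Z|\gtrapprox1$ and
\begin{equation}\label{coh}
|W_{c_j}(z)|,\ |W_{\tilde c_j}(z)|\gtrapprox m(r_j)\qquad(z\in Z,\ j=1,2,3).
\end{equation}

\medskip
\noindent\textbf{Step 3: Coordinates.}
Apply a left translation that moves a point of $c_3$ to the origin. It is affine and distorts distances by a bounded factor. We keep the same names for the translated objects. Now $|y|\lesssim r_j$ on $c_j$, and $y=\ell w+O(r_1)$ on $\tilde c_1$ for some $w$ with $|w|\sim1$. A ball whose radius is a scale $r$ has mass $O(m(r))$. Note also that
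\begin{equation}\label{tiny}
\ell+r_1/\ell\lesssim A^{-\Lambda}.
\end{equation}

Identify $z$ with $(\zeta,t)$, and write $V=V_w$. By Lemma \ref{curv} and pigeonholing, we may shrink $Z$, keeping $|Z|\gtrapprox1$, so that it lies in the middle half of a product box $\Omega$ of side $A^{-C}$ with the following property. For each unit vector $h$, either $\langle V,h\rangle$ or one of its coordinate derivatives is $\gtrapprox1$ in modulus throughout $\Omega$. This property is stable under small $C^1$ perturbations. Thus, for real $\Psi$ and unit $h$,
\begin{equation}\label{sub}
\|\Psi-\langle V,h\rangle\|_{C^1(\Omega)}\le A^{C-\Lambda}\quad\Longrightarrow\quad|\{z\in\Omega:|\Psi|\le\varepsilon\}|\lessapprox\varepsilon\quad\text{for all }\varepsilon>0 .
\end{equation}

Next we treat $s$ as a variable. Put $\xi=s\zeta\in\R^d$, $P=(\xi,t)$ and
\[
\Phi(P,y)=s\,\phi(z,y),\qquad \mathcal W_c(P)=\int_ce^{-iN\Phi(P,y)}f(y)\,d\nu(y).
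\]
Here $s=|\xi'|$ and $d\xi=s^{d-1}ds\,d\zeta$. The phase is homogeneous of degree one in $\xi$, and $\Phi-\langle\xi,y\rangle$ vanishes to second order at $y=0$. So if $y,y^*$ both lie in $c_j$, or both in $\tilde c_j$, then
\begin{equation}\label{diff}
\Phi(P,y)-\Phi(P,y^*)=\langle\xi,y-y^*\rangle+\mathcal E(P),\qquad\|\mathcal E\|_{C^2}\lessapprox\ell r_j .
\end{equation}

Define
\[
\cC=\{(s(z)\zeta,t):z\in Z\},\qquad
\cB_r=\Big\{|\xi|\le\frac{\delta}{Lr},\ |t|\le\frac1L\min\Big\{1,\frac{\delta}{\ell r}\Big\}\Big\},\qquad
\Pi(r)=|\cC+\cB_r|.
\]
By \eqref{diff}, the function $N(\Phi(P,y)-\Phi(P,y^*))$ varies by $O(A^CL^{-1/2})$ on a translate of $L^{1/2}\cB_{r_j}$. We fix $L$ to be a power of $A$ so large that errors of this relative size are small compared with the lower bounds \eqref{coh}, and that the sets below lie over $\Omega$. Then
\begin{equation}\label{const}
|\mathcal W_{c_j}|,\ |\mathcal W_{\tilde c_j}|\gtrapprox m(r_j)\qquad\text{on }\cC+L^{1/2}\cB_{r_j}.
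\end{equation}
From now on, $L$ is absorbed in $\lessapprox$.

In Steps 4 and 5 we impose four conditions on $z$. Each follows from Chebyshev's inequality outside a set of measure $|Z|/10$. We remove these sets from $Z$, and define $\cC$ and $\Pi$ with what remains. For each $z\in Z$, the set $\cC+\cB_{r_1}$ contains an interval of values of $s$ of length $\gtrapprox\delta/r_1$. Hence
\begin{equation}\label{lower}
\Pi(r_1)\gtrapprox\delta/r_1 .
\end{equation}

\medskip
\noindent\textbf{Step 4: Passing to a smaller scale.}
Assume that we are in case (II) or (III). Let $j\in\{1,2\}$, and write $r=r_j$, $\bar r=r_{j+1}$, $c=c_j$ and $\tilde c=\tilde c_j$. Then $\delta/\ell\le\theta(r)\le\bar r\le r$. We claim that
\begin{equation}\label{step}
\Pi(r)\,m(r)^2\lessapprox\Pi(\bar r)\,m(\bar r)\,\bar r\max_{\bar r\le r'\le r}\frac{m(r')}{r'} .
\end{equation}

For $z=(\zeta,t)\in\Omega$, put $Y_z(y)=\nabla_\xi\Phi(\zeta,t,y)=y+O(A^C|y|^2)$. This is a diffeomorphism on a ball of radius $A^{-C}$. Define $g_z$ by $g_z(Y_z(y))=\partial_t\phi(z,y)$. Then $\nabla g_z(0)=0$ and $\nabla^2g_z(0)w=V(z)$.

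Write $Y_i=Y_z(y_i)$. Let $\mathcal N(z)$ be the $\nu^4$-measure of the set of $(y_1,y_2,y_3,y_4)\in c^2\times\tilde c^2$ such that
\begin{equation}\label{res}
|Y_1-Y_2-Y_3+Y_4|\le L\bar r,\qquad|g_z(Y_1)-g_z(Y_2)-g_z(Y_3)+g_z(Y_4)|\le L\bar r\ell .
\end{equation}

Fix $y_1,y_2,y_3$. The first condition confines $y_4$ to a set of mass $\lessapprox m(\bar r)$. Since $|\nabla g_z|\lessapprox\ell$ at the points involved, the two conditions together imply $|\Psi_0(z)|\lessapprox\bar r\ell$, where
\begin{align*}
\Psi_0(z)&=g_z(Y_1)-g_z(Y_2)-g_z(Y_3)+g_z(Y_2+Y_3-Y_1)\\
&=\int_0^1\!\!\int_0^1\big\langle\nabla^2g_z\big(Y_1+\sigma(Y_2-Y_1)+\tau(Y_3-Y_1)\big)(Y_3-Y_1),\,Y_2-Y_1\big\rangle\,d\sigma\,d\tau .
\end{align*}
By \eqref{tiny}, the function $\Psi_0/(\ell|y_2-y_1|)$ satisfies the hypothesis of \eqref{sub} with $h=(y_2-y_1)/|y_2-y_1|$. So $|\Psi_0|\lessapprox\bar r\ell$ holds on a set of measure $\lessapprox\min\{1,\bar r/|y_2-y_1|\}$.

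Integrate in $y_1,y_2,y_3$, and sort $|y_2-y_1|$ by scale. This bounds $\int_\Omega\mathcal N$ by the right side of the next inequality. We may therefore require that
\begin{equation}\label{Nbound}
\mathcal N(z)\lessapprox m(\bar r)\,m(r)^2\,\bar r\max_{\bar r\le r'\le r}\frac{m(r')}{r'}\qquad(z\in Z).
\end{equation}

Choose a maximal family of points $P_i\in\cC$ for which the boxes $P_i+\frac12\cB_{\bar r}$ are disjoint. There are $O(\Pi(\bar r)/|\cB_{\bar r}|)$ of them, and the boxes $P_i+2\cB_{\bar r}$ cover $\cC+\cB_r$. On such a box, replace the function in \eqref{diff} by its first-order Taylor polynomial at $P_i$. After multiplication by $N$, the error is at most
\[
A^CN\ell r\Big(\frac{\delta}{L\ell\bar r}\Big)^2=A^CL^{-2}\frac{\theta(r)^2}{\bar r^2}\le A^CL^{-2},
\]
where $C$ does not depend on $L$. Hence, at the points $P_i+\mathbf p$ of $\cC+\cB_r$ in this box, the lower bounds \eqref{const} also hold for the linearized integrals
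\[
\mathcal W_c^i(\mathbf p)=\int_ce^{-iN\langle\mathbf p,\nabla_P\Phi(P_i,y)\rangle}e^{-iN\Phi(P_i,y)}f(y)\,d\nu(y)
\]
and $\mathcal W_{\tilde c}^i(\mathbf p)$.

Take $\varphi\ge\mathbf 1_{2\cB_{\bar r}}$ with $\int\varphi\lesssim|\cB_{\bar r}|$ and with Fourier transform supported in the dual box of $\cB_{\bar r}$. Expand $\int\varphi\,|\mathcal W_c^i|^2|\mathcal W_{\tilde c}^i|^2$ as a fourfold integral. By homogeneity in $\xi$, only quadruples satisfying \eqref{res} at the point $z_i\in Z$ below $P_i$ contribute. Thus
\[
m(r)^4\,\big|(\cC+\cB_r)\cap(P_i+2\cB_{\bar r})\big|\lessapprox|\cB_{\bar r}|\,\mathcal N(z_i).
\]
Summing over $i$ and using \eqref{Nbound}, we obtain \eqref{step}.

\medskip
\noindent\textbf{Step 5: The lowest scale.}
Write $r=r_3$, $c=c_3$ and $\tilde c=\tilde c_3$. In all three cases we claim that
\begin{equation}\label{bottom}
\Pi(r)\,m(r)\lessapprox\delta,\qquad\Pi(r)\,m(r)^2\lessapprox\Gamma\delta^2/\ell .
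\end{equation}

By \eqref{small}, $\mathcal W_c(\xi,t)$ differs by $O(A^{C-\Lambda}m(r))$ from
\[
\mathcal W^0(\xi)=\int_ce^{-iN\langle\xi,y\rangle}f(y)\,d\nu(y),
\]
which does not depend on $t$. Let $\varphi\ge0$ be a smooth cutoff to the $t$-side of $\Omega$, equal to $1$ on its middle three quarters. Put
\[
I_1(\zeta)=\int_{1/2}^3|\mathcal W^0(s\zeta)|^2\,ds,\qquad I_2(\zeta)=\sup_{1/2\le s\le3}\int|\mathcal W_{\tilde c}(s\zeta,t)|^2\varphi(t)\,dt .
\]
Plancherel's theorem and $|f|\,d\nu\le\delta^{1-d}dy$ give
\[
\int I_1\,d\zeta\lesssim\int_{\R^d}|\mathcal W^0|^2\,d\xi\lesssim\delta\,m(r).
\]

To estimate $I_2$, let $y,y^*\in\tilde c$ be distinct, and set
\[
\lambda=N\ell|y-y^*|,\qquad\Psi(z)=\frac{\partial_t\phi(z,y)-\partial_t\phi(z,y^*)}{\ell|y-y^*|}.
\]
By \eqref{tiny}, $\Psi$ satisfies the hypothesis of \eqref{sub}. The function $\mathbf e=e^{-iNs(\phi(z,y)-\phi(z,y^*))}$ obeys $(1+i\Psi\partial_t)\mathbf e=(1+s\lambda\Psi^2)\mathbf e$. One integration by parts and \eqref{sub} give
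\[
\int\sup_s\Big|\int\mathbf e\,\varphi\,dt\Big|\,d\zeta\lessapprox\int_\Omega\frac{d\zeta\,dt}{1+\lambda\Psi^2}\lessapprox\min\{1,\lambda^{-1/2}\}.
\]
Integrate in $y$ and $y^*$, and sort $|y-y^*|$ by scale. Since $m(r')\le\Gamma\theta(r')$ for $r'\le r$,
\[
\int I_2\,d\zeta\lessapprox m(r)\max_{r'\le r}m(r')\Big(\frac{\delta}{\ell r'}\Big)^{1/2}\le m(r)\,\Gamma\delta/\ell .
\]
We may therefore require that, for $(\zeta,t)\in Z$,
\begin{equation}\label{I12}
I_1(\zeta)\lessapprox\delta\,m(r),\qquad I_2(\zeta)\lessapprox m(r)\,\Gamma\delta/\ell .
\end{equation}

Now fix $\zeta$ for which the fibre $\{(s,t):(s\zeta,t)\in\cC+\cB_r\}$ is not empty. There is $(\zeta_0,t_0)\in Z$ with $|\zeta-\zeta_0|\le A^C\delta/(Lr)$, where $C$ does not depend on $L$. For every $(s,t)$ in the fibre, the point $(s\zeta_0,t)$ lies in $\cC+L^{1/2}\cB_r$. By \eqref{const},
\[
|\mathcal W^0(s\zeta_0)|\gtrapprox m(r),\qquad|\mathcal W_{\tilde c}(s\zeta_0,t)|\gtrapprox m(r).
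\]
So the measure of the fibre is $\lessapprox I_1(\zeta_0)/m(r)^2$, and also $\lessapprox I_1(\zeta_0)I_2(\zeta_0)/m(r)^4$. Using \eqref{I12} and integrating in $\zeta$, we obtain \eqref{bottom}.

\medskip
\noindent\textbf{Step 6: Conclusion.}
In case (I), \eqref{lower} and the first bound in \eqref{bottom} give $m(r_1)\lessapprox r_1$. Since $m(r_1)=\Gamma\theta(r_1)\ge\Gamma r_1$, this proves \eqref{goal}.

In the other two cases, \eqref{step} with $j=1$ and the choice of $r_2$ give
\[
\Pi(r_1)m(r_1)^2\lessapprox\Pi(r_2)m(r_2)^2 .
\]
In case (II), \eqref{step} with $j=2$ and the first bound in \eqref{bottom} give
\[
\Pi(r_2)m(r_2)^2\lessapprox\delta\,\theta(r_2)\frac{m(r_2)}{r_2}\le\Gamma\delta\,\frac{\theta(r_2)^2}{r_2}=\frac{\Gamma\delta^2}{\ell}.
\]
In case (III), \eqref{step} with $j=2$ and the second bound in \eqref{bottom} give
\[
\Pi(r_2)m(r_2)^2\lessapprox\Pi(r_3)m(r_3)^2\lessapprox\frac{\Gamma\delta^2}{\ell}.
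\]
Finally, $m(r_1)^2=\Gamma^2r_1\delta/\ell$. So in both cases $\Pi(r_1)\lessapprox\delta/(\Gamma r_1)$. Together with \eqref{lower}, this proves \eqref{goal}, and hence Lemma \ref{core}. \qed

\section{Applications of the local estimates}\label{proofs}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}: Almost everywhere convergence}\label{global}
Put $\mathfrak M_Nf=\sup_{R>0}|F_N(\cL/R^2)f|$. We have $\int|F_N(\sigma)|^2\,d\sigma\lesssim N^{-1}$ and $\int|F_N'(\sigma)|^2\,d\sigma\lesssim N$. The spectral theorem and the inequality $\sup|g|^2\le2\int|g||g'|$ therefore give
\begin{equation}\label{L2}
\|\mathfrak M_Nf\|_2\lesssim\|f\|_2 .
\end{equation}

We next show that for $1\le p\le p_1$,
\begin{equation}\label{weak}
\|\mathfrak M_Nf\|_{p,\infty}\lesssim N^{\alpha_d^*(p)+2\epsilon}\|f\|_p .
\end{equation}
Let $\mathfrak M_{N,j}$ be the supremum over $2^j\le R\le2^{j+1}$. By dilation and Proposition \ref{locprop}, its norm on $L^p$ is $O(N^{\alpha_d^*(p)+\epsilon})$.

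Let $k_R$ be the kernel of $F_N(\cL/R^2)$. Each Schwartz seminorm of $k_1$ is bounded by a power of $N$. Hence, for $\|y\|\le r$,
\begin{equation}\label{CZ}
\int_{\|z\|\ge Cr}\sup_{2^j\le R\le2^{j+1}}|k_R(y^{-1}z)-k_R(z)|\,dz\lesssim N^{C}\min\{2^jr,(2^jr)^{-1}\}.
\end{equation}

Take the Calder\'on--Zygmund decomposition $f=g+\sum_if_i$ associated with $|f|^p$ at height $\sigma^p$ \cite[Chapter I]{St93}. Here $|g|\lesssim\sigma$ and $\|g\|_p\lesssim\|f\|_p$. The $f_i$ have mean zero and are supported in boundedly overlapping homogeneous balls $B_i$ of radii $r_i$, with
\[
\|f_i\|_p^p\lesssim\sigma^p|B_i|,\qquad\sum_i|B_i|\lesssim\sigma^{-p}\|f\|_p^p .
\]
The function $g$ is handled by \eqref{L2}. Write $i\sim j$ if $N^{-C}\le2^jr_i\le N^C$, with $C$ as in \eqref{CZ}. By \eqref{CZ}, the sum of $\mathfrak M_{N,j}f_i$ over the pairs $i\not\sim j$ has integral $O(\sigma\sum_i|B_i|)$ outside the union of fixed dilates of the $B_i$. Each $i$ is related to $O(\log N)$ values of $j$, so
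\[
\Big\|\sup_j\mathfrak M_{N,j}\Big(\sum_{i\sim j}f_i\Big)\Big\|_p^p\lesssim N^{p(\alpha_d^*(p)+\epsilon)}\sum_j\sum_{i\sim j}\|f_i\|_p^p\lesssim N^{p(\alpha_d^*(p)+\epsilon)}\log N\,\|f\|_p^p .
\]
These estimates prove \eqref{weak}.

Fix $p_G\in(1,p_1)$. By Marcinkiewicz interpolation, \eqref{weak} holds with the strong norm for $1<p\le p_G$. Interpolating between $p_G$ and $2$, we get
\begin{equation}\label{mid}
\|\mathfrak M_Nf\|_p\lesssim N^{\kappa_G(1/p-1/2)+2\epsilon}\|f\|_p\quad(p_G\le p\le2),\qquad\kappa_G=\frac{\alpha_d^*(p_G)}{1/p_G-1/2}.
\end{equation}
By \eqref{index}, $\kappa_G<d-1$.

After a smooth cutoff near $\sigma=1$, the function $(1-\sigma)_+^\alpha$ equals $\int a(\tau)e^{i\tau(\sigma-1)}\,d\tau$, where $a$ is a symbol of order $-\alpha-1$. A dyadic decomposition in $\tau$ gives
\[
(1-\sigma)_+^\alpha=F_0(\sigma)+\sum_NN^{-\alpha}\big(F_N^+(\sigma)+F_N^-(\sigma)\big)\qquad(\sigma\ge0).
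\]
Here $F_0\in C_c^\infty(\R)$, and $F_N^+$ and $\overline{F_N^-}$ have the form \eqref{FN}. The maximal function of $F_0$ is dominated by the Hardy--Littlewood maximal function of $G$. Since $\cL$ commutes with complex conjugation, the bounds for $\mathfrak M_N$ apply to both $F_N^\pm$. Summing \eqref{weak}, its strong form, or \eqref{mid} over $N$ gives the maximal estimates in Theorem \ref{main} and Corollary \ref{cor}.

If $f\in C_c^\infty(G)$, then $(1+\cL)^j(S_R^\alpha(\cL)f-f)\to0$ in $L^2$ for every $j$. By Sobolev embedding, $S_R^\alpha(\cL)f\to f$ uniformly. Almost everywhere convergence for $f\in L^p(G)$ follows by density. \qed

\subsection{Proof of Theorem \ref{sharp}: Sharpness of the index}
For $\sigma\ge0$, the Riemann--Liouville formula gives
\[
F_N(\sigma)=c_\alpha\int_0^4(r-\sigma)_+^\alpha F_N^{(\alpha+1)}(r)\,dr,
\]
where $F_N^{(\alpha+1)}$ is the Weyl fractional derivative. Since $\|\partial^jF_N\|_1\lesssim N^{j-1}$ for all integers $j\ge0$, interpolation gives $\|F_N^{(\alpha+1)}\|_1\lesssim N^\alpha$. Hence
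\begin{equation}\label{RL}
\sup_s|f*K_s|\lesssim N^\alpha S_*^\alpha(\cL)f .
\end{equation}

Choose $\psi$ with $\psi(1)\ne0$. Let $\varphi\in\mathcal S(\R^{d_2})$ have integral $1$ and Fourier transform supported in $|\lambda|\le1/4$. For a small constant $c>0$, write $y'=(y'_1,\tilde y)$ and put
\[
f_N(y)=e^{-3iNy'_1/2}\,\mathbf 1_{\{|y'_1|\le c\delta^{1/2},\ |\tilde y|\le c\delta\}}\,\varphi(Ny'').
\]
Then $\|f_N\|_p\sim\delta^{(d-1/2)/p}$.

Let $\gamma$ be supported in $|\mu|\le1$ and equal to $1$ for $|\mu|\le1/2$. The Fourier support of $\varphi$ gives $f_N*K_s^1=f_N*K_s^\gamma$. We apply Lemma \ref{stat} with a fixed $A$. Only one branch occurs. At $z^*=(\frac43e_1,0)$ it has $\mu=0$, $\varrho=4/3$ and $\zeta=(-e_1,0)$.

For $z$ in a small fixed ball $U$ around $z^*$, choose $s=s(z)$ close to $3/2$ so that the first component of $s\zeta(z)$ is $-3/2$. The region $|y''|\ge N^{-3/4}$ contributes negligibly to the convolution. On the rest of the support of $f_N$,
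\[
Ns\varrho(y^{-1}z)=Ns\varrho(z)-\tfrac32Ny'_1+Ns\langle\zeta'',y''\rangle+O(c+N^{-1/2}).
\]
The oscillation in $y'_1$ cancels that of $f_N$. The integral in $y''$ gives $\delta^{d_2}\widehat\varphi(s\zeta'')$, and $|\widehat\varphi(s\zeta'')|\ge1/2$ if $U$ is small. The amplitude in Lemma \ref{stat} is smooth and does not vanish on $U$. So, for small $c$ and large $N$,
\[
|f_N*K_{s(z)}(z)|\gtrsim N^{(d-1)/2}\delta^{d-1/2}\sim N^{\alpha_d^*(p)}\|f_N\|_p\qquad(z\in U).
\]
By \eqref{RL},
\begin{equation}\label{blow}
S_*^\alpha(\cL)f_N\gtrsim N^{\alpha_d^*(p)-\alpha}\|f_N\|_p\quad\text{on }U .
\end{equation}

Suppose that $\limsup_{R\to\infty}|S_R^\alpha(\cL)f|<\infty$ almost everywhere for every $f\in L^p(G)$. The kernel of $S_1^\alpha(\cL)$ belongs to $L^2\cap L^\infty$, so $\|S_R^\alpha(\cL)f\|_\infty\lesssim R^{Q/p}\|f\|_p$. Therefore $S_*^\alpha(\cL)f$ is finite almost everywhere for every $f\in L^p(G)$. By Banach's principle \cite[Chapter 1]{Ga}, $S_*^\alpha(\cL)g_N\to0$ in measure on $U$ whenever $\|g_N\|_p\to0$. If $\alpha<\alpha_d^*(p)$, this contradicts \eqref{blow} with $g_N=N^{\alpha-\alpha_d^*(p)}f_N/\|f_N\|_p$. \qed

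\begin{thebibliography}{99}

\bibitem{CRV} A. Carbery, J. L. Rubio de Francia and L. Vega, \emph{Almost everywhere summability of Fourier integrals}, J. London Math. Soc. (2) 38 (1988), 513--524.

\bibitem{Co} A. C\'ordoba, \emph{A note on Bochner--Riesz operators}, Duke Math. J. 46 (1979), 505--511.

\bibitem{DOS} X. T. Duong, E. M. Ouhabaz and A. Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. 196 (2002), 443--485.

\bibitem{Fe} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. 15 (1973), 44--52.

\bibitem{GW} S. Gan and S. Wu, \emph{A weighted decoupling inequality and its applications to the maximal Bochner--Riesz problem}, Math. Ann. (2025).

\bibitem{Ga} A. M. Garsia, \emph{Topics in almost everywhere convergence}, Markham, Chicago, 1970.

\bibitem{GM} D. Gorges and D. M\"uller, \emph{Almost everywhere convergence of Bochner--Riesz means on the Heisenberg group and fractional integration on the dual}, Proc. London Math. Soc. (3) 85 (2002), 139--167.

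\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{HM} A. D. Horwich and A. Martini, \emph{Almost everywhere convergence of Bochner--Riesz means on Heisenberg-type groups}, J. London Math. Soc. (2) 103 (2021), 1066--1119.

\bibitem{Hu} A. Hulanicki, \emph{A functional calculus for Rockland operators on nilpotent Lie groups}, Studia Math. 78 (1984), 253--266.

\bibitem{Ka} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968), 153--155.

\bibitem{KS} T. Keleti and P. Shmerkin, \emph{New bounds on the dimensions of planar distance sets}, Geom. Funct. Anal. 29 (2019), 1886--1948.

\bibitem{LW20} X. Li and S. Wu, \emph{New estimates of the maximal Bochner--Riesz operator in the plane}, Math. Ann. 378 (2020), 873--890.

\bibitem{LW24} X. Li and S. Wu, \emph{On almost everywhere convergence of planar Bochner--Riesz means}, arXiv:2407.20887.

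\bibitem{MM} A. Martini and D. M\"uller, \emph{An FIO-based approach to $L^p$-bounds for the wave equation on $2$-step Carnot groups: the case of M\'etivier groups}, arXiv:2406.04315.

\bibitem{MaMe} G. Mauceri and S. Meda, \emph{Vector-valued multipliers on stratified groups}, Rev. Mat. Iberoamericana 6 (1990), 141--154.

\bibitem{MNSS} D. M\"uller, L. Niedorf, A. Seeger and B. Stovall, \emph{Bochner--Riesz means on the Heisenberg group}, arXiv:2607.02189.

\bibitem{MS} D. M\"uller and A. Seeger, \emph{Sharp $L^p$ bounds for the wave equation on groups of Heisenberg type}, Anal. PDE 8 (2015), 1051--1100.

\bibitem{Si} J. Singh, \emph{Stein's square function associated with the Bochner--Riesz means on M\'etivier groups and its applications}, arXiv:2604.27931.

\bibitem{St58} E. M. Stein, \emph{Localization and summability of multiple Fourier series}, Acta Math. 100 (1958), 93--147.

\bibitem{St93} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

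\bibitem{Tao98} T. Tao, \emph{The weak-type endpoint Bochner--Riesz conjecture and related topics}, Indiana Univ. Math. J. 47 (1998), 1097--1124.

\bibitem{Tao02} T. Tao, \emph{On the maximal Bochner--Riesz conjecture in the plane for $p<2$}, Trans. Amer. Math. Soc. 354 (2002), 1947--1959.

\end{thebibliography}

\end{document}
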